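\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ints}{\mathcal{O}}
\newcommand{\up}[1]{\,\overline{#1}\,}
\newcommand{\lo}[1]{\,\underline{#1}\,}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\title{A short proof that isotropic nonarchimedean\\
$S$-arithmetic groups are not left orderable}
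\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~Lifschitz and D.~W.~Morris proved that if a ring $\ints_S$ of
$S$-integers has infinitely many units, then $\SL(2,\ints_S)$ has no
left-orderable subgroup of finite index. They deduced that nonarchimedean
$S$-arithmetic subgroups of isotropic simple groups are not left orderable.
We give a proof that uses neither bounded generation nor dynamics: given a
left order, we write down unipotent elements that all have the same sign and
whose product is the identity. For $\Z[1/r]$, there are six factors, and the
only inputs are Dirichlet's theorem on primes and quadratic reciprocity. In
general, there are ten.
\end{abstract}

\section{Introduction}

Arithmetic subgroups of $\Q$-simple groups of $\Q$-rank at least two have
long been known not to be left orderable \cite{Witte}. (A \emph{left order}
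on a group is a total order~$\prec$ that is preserved by all left
translations.) L.~Lifschitz and D.~W.~Morris \cite{LM} showed that rank one
is enough when a prime is inverted. Throughout, $F$ is a number field,
$\ints$ is its ring of integers, $S$ is a finite set of places that contains
the archimedean ones, and $\ints_S$ is the ring of $S$-integers.

\begin{thm}[Lifschitz--Morris] \label{GThm}
Let $G$ be an $F$-simple algebraic group with $\rank_F G \ge 1$, and assume
$S$ contains a nonarchimedean place. Then no subgroup~$\Gamma$ of~$G$ that is
commensurable to $G(\ints_S)$ is left orderable.
\end{thm}

This follows by a standard argument (see \S\ref{GSect}) from their theorem on
$2 \times 2$ matrices:

\begin{thm}[Lifschitz--Morris] \label{SL2Thm}
A group~$\Gamma$ is not left orderable if it has finite index in either
\begin{enumerate}
\item[\upshape(i)] $\SL\bigl(2,\Z[1/r]\bigr)$, where $r > 1$ is an integer, or
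\item[\upshape(ii)] $\SL(2,\ints_S)$, where $\ints_S$ has infinitely many units.
\end{enumerate}
\end{thm}

Part~(ii) does not require $S$ to contain a nonarchimedean place, so it
includes the finite-index subgroups of $\SL\bigl(2,\Z[\sqrt r]\bigr)$, for
square-free $r > 1$. Part~(i) is the special case that yields
Theorem~\ref{GThm} over~$\Q$. It does not suffice over other fields, because
no rational prime is invertible in a ring such as $\Z[i][1/(2+i)]$.

The Margulis Normal Subgroup Theorem converts these results into a statement
about actions on the line:

\begin{cor}[Lifschitz--Morris] \label{ActCor}
For $\Gamma$ as in either theorem, every homomorphism
$\Gamma \to \Homeo^+(\R)$ is trivial.
\end{cor}

The proof in \cite{LM,LM2} (see also the lectures \cite{MorrisLect}) has two
halves. One shows that unipotent subgroups have bounded orbits in every action
on~$\R$. The other is the deep theorem that $\SL(2,\ints_S)$ is boundedly
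generated by elementary matrices. This is due to B.~Liehl \cite{Liehl} in
special cases and to D.~Carter, G.~Keller, and E.~Paige \cite{CKP} in general;
A.~V.~Morgan, A.~S.~Rapinchuk, and B.~Sury \cite{MRS} later derived it from
standard algebraic number theory. A different approach, by ergodic theory, was
found by B.~Deroin and S.~Hurtado \cite{DH}. It applies to all irreducible
lattices in real semisimple groups of higher rank with finite center, and has
a $p$-adic version \cite{MorrisDH}.

We replace both halves of the Lifschitz--Morris proof by a single relation.
In a left-ordered group, the positive elements are closed under
multiplication, and so are the negative elements. Hence:
\begin{equation} \label{SignRule}
\text{a nonempty product of elements of the same sign is not the identity.}
\end{equation}
We write the identity matrix as a product of elements taken from prescribed
halves of two opposite unipotent subgroups. The pigeonhole principle then
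provides a conjugate of this relation that violates~\eqref{SignRule}. Since
only one matrix has to be factored, instead of every matrix, the arithmetic
comes down to choosing one prime. In case~(i), it is supplied by Dirichlet's
theorem. In case~(ii), it is supplied by Chebotarev's theorem and the
existence of ray class fields.

Several ingredients are borrowed. The calculation in Lemma~\ref{Identity} is
familiar from the congruence subgroup problem \cite{Serre}, where the square
of a unit takes the place of our~$-\lambda$. Relations that match a word with
a symmetric image of itself also occur in the study of groups generated by two
parabolic matrices (see, e.g., \cite{Smilga}). The idea of passing to two
conjugates of a unipotent subgroup that are ordered alike is in
\cite[\S3]{LM}, and combining ray class conditions with power residue
conditions is standard in work on bounded generation \cite{CW,MRS}. What
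appears to be new is that conjugating by a matrix of \emph{negative}
determinant produces a relation in which all parameters are positive, and
that this alone rules out a left order.

\section{Proof of Theorem~\ref{SL2Thm}(i)} \label{RationalSect}

\begin{notation}
Following \cite{LM2}, we put a minus sign in the lower triangular matrices:
\[ \up{x} = \mat{1 & x \\ 0 & 1}, \qquad \lo{y} = \mat{1 & 0 \\ -y & 1} . \]
\end{notation}

\begin{lem} \label{Identity}
Over any field, suppose
$g = \up{x_1}\lo{y_1} \cdots \up{x_k}\lo{y_k} = \smat{a & b \\ c & d}$,
with $a \neq 0$. For $\lambda \neq 0$, let
\[ z = -\frac{1+\lambda}{a}\, b \qquad\text{and}\qquad
   w = \frac{1+\lambda}{\lambda a}\, c . \]
Then
\[ \lo{w} \cdot \up{x_1}\lo{y_1} \cdots \up{x_k}\lo{y_k} \cdot \up{z} \cdot
   \lo{y_k/\lambda}\up{\lambda x_k} \cdots \lo{y_1/\lambda}\up{\lambda x_1}
   = I . \]
\end{lem}

\begin{proof}
Let $D = \smat{-\lambda & 0 \\ 0 & 1}$. Both $\lo{w} g \up{z}$ and $DgD^{-1}$
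have the form $\smat{a & -\lambda b \\ -c/\lambda & *}$ and have
determinant~$1$, so they are equal. Thus
$\lo{w} g \up{z} \cdot Dg^{-1}D^{-1} = I$. Now expand the last factor, using
$D \up{-x} D^{-1} = \up{\lambda x}$ and $D \lo{-y} D^{-1} = \lo{y/\lambda}$.
\end{proof}

Suppose $\Gamma$ has a left order. By passing to a subgroup, we may assume
$r$ is a prime~$p$. Let $N$ be the index of~$\Gamma$, so $\Gamma$ contains
$g^{N!}$ for all $g \in \SL\bigl(2,\Z[1/p]\bigr)$. Let $m$ be the prime-to-$p$
part of~$N!$, and let $A$ be the set of positive numbers in
$m\Z[1/p] = N!\,\Z[1/p]$.

\medskip\noindent\textbf{The relation.}
By Dirichlet's theorem, there is a prime $q \equiv -1 \pmod{m^2}$, such that
\begin{itemize}
\item $q \equiv 3 \pmod 8$, if $p = 2$;
\item $q \equiv 3 \pmod 4$ and $-q$ is a quadratic nonresidue modulo~$p$, if
$p$ is odd.
\end{itemize}
By quadratic reciprocity, $p$ is a nonresidue modulo~$q$. So $q$ divides
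$1 + \lambda$, where $\lambda = p^{(q-1)/2}$. Put $x = m$ and $y = (q+1)/m$.
Then $\up{x}\lo{y} = \smat{-q & x \\ -y & 1}$, so the lemma gives
\begin{equation} \label{Six}
\lo{w}\up{x}\lo{y}\up{z}\lo{y/\lambda}\up{\lambda x} = I,
\qquad\text{where } z = \frac{1+\lambda}{q}\,x
\text{ and } w = \frac{1+\lambda}{\lambda q}\,y .
\end{equation}
All six parameters belong to~$A$.

\medskip\noindent\textbf{The signs.}
The matrix $\rho = \smat{0 & -1 \\ 1 & -1}$ has order~$3$, and
$\rho \up{u} \rho^{-1} = \lo{u}$ for all~$u$. For $i \in \Z/3\Z$, let
\[ P_i = \{\, \rho^i \up{u} \rho^{-i} \mid u \in A \,\}
   \subset \Gamma \smallsetminus \{I\} . \]
Any two elements of~$P_i$ have a common positive power, so all elements
of~$P_i$ have the same sign. There are three sets and only two signs, so
$P_i$ and~$P_{i+1}$ have the same sign, for some~$i$. The factors
in~\eqref{Six} lie in $P_0 \cup P_1$, so conjugating by~$\rho^i$ expresses $I$
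as a product of six elements of $P_i \cup P_{i+1}$. This
contradicts~\eqref{SignRule}. \qed

\section{Proof of Theorem~\ref{SL2Thm}(ii)} \label{GeneralSect}

We follow the same two steps, with the positive numbers replaced by a sector.

\begin{notation}
Choose an embedding $\sigma_v \colon F \to \C$ for each archimedean place~$v$,
and use these to identify $F_\infty = F \otimes_\Q \R$ with
$\R^{r_1} \times \C^{r_2}$. Let $\T = \{\pm1\}^{r_1} \times (S^1)^{r_2}$. The
distance between two points of~$\T$ is the largest angle between corresponding
coordinates. For $x \in F_\infty^\times$, let
$\arg x = \bigl(x_v/|x_v|\bigr)_v \in \T$, and put
\[ C(\varepsilon) = \{\, x \in F^\times \mid
   \operatorname{dist}(\arg x, 1) < \varepsilon \,\} . \]
The set $C(\pi/8)$ contains the positive rationals, and is closed under sums,
inverses, and positive rational multiples. The product of two of its elements
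lies in $C(\pi/4)$.
\end{notation}

The next lemma replaces the choice of $q$ and~$\lambda$ in
\S\ref{RationalSect}. It is proved at the end of this section.

\begin{lem} \label{Arith}
There is an integer $n \ge 2$, such that, for every positive multiple~$m$
of~$n$, there exist $a \in \ints \cap C(\pi/8)$ and
$\lambda \in \ints_S^\times \cap C(\pi/8)$ with
\[ a \equiv 1 - m^2 \pmod{m^2(m^2-2)\ints}
   \qquad\text{and}\qquad 1 + \lambda \in a\,\ints_S . \]
\end{lem}

\noindent\textbf{The relation.}
We claim that, for every integer $m \ge 1$,
\begin{equation} \label{Ten}
\text{$I$ is a product of ten matrices $\up{u}$ or $\lo{u}$, with each
$u \in m\ints_S \cap C(\pi/4)$.}
\end{equation}
We may assume $n \mid m$. Take $a$ and~$\lambda$ from Lemma~\ref{Arith}. Let
$b$ and~$d$ be the negative integers $m(2-m^2)$ and $1-m^2$, and let
$y = (a + |d|)/|b|$. Then $y \in m\ints \cap C(\pi/8)$, and
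\[ g = \up{m}\lo{m}\up{m}\lo{y} = \mat{d & b \\ -m & d}\lo{y}
     = \mat{a & b \\ c & d},
   \qquad\text{where } c = |d|\,y - m = \frac{|d|\,a+1}{|b|} . \]
Apply Lemma~\ref{Identity} to~$g$. The parameters in the resulting relation
are $m$, $y$, $\lambda m$, $m/\lambda$, $y/\lambda$,
\[ z = (1+\lambda) \cdot \frac{|b|}{a}, \qquad\text{and}\qquad
   w = (1+\lambda^{-1}) \cdot \frac{|d| + a^{-1}}{|b|} . \]
Each is a product of at most two elements of $C(\pi/8)$. Each is in
$m\ints_S$, because $b,c,y \in m\ints$ and $(1+\lambda)/a \in \ints_S$. This
proves~\eqref{Ten}.

\medskip\noindent\textbf{The signs.}
Suppose $\prec$ is a left order on~$\Gamma$. For $\xi, u \in F$, let
\[ U_\xi(u) = \lo{-\xi}\up{u}\lo{\xi}
   = \mat{1 - \xi u & u \\ -\xi^2 u & 1 + \xi u} . \]
If $\eta \in F$, $\delta = \eta - \xi \neq 0$, and
$h = \smat{1 & 1 \\ \xi & \eta}$, then
\begin{equation} \label{Conj}
h \up{u} h^{-1} = U_\xi(u/\delta) \qquad\text{and}\qquad
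h \lo{u} h^{-1} = U_\eta(u/\delta) .
\end{equation}

As is well known, an order on a subgroup of~$F$ determines a half-space.
Indeed, the set of all $u$ for which $U_\xi(u)$ is a positive element
of~$\Gamma$ is closed under addition and does not contain~$0$. So $0$ is not a
rational convex combination of its elements. Since they are rational points
of~$F_\infty$, it is not a real convex combination either. Thus some nonzero
linear form~$\ell$ on~$F_\infty$ is nonnegative on this set. Write
$\ell(u) = \sum_v c_v \operatorname{Re}(u_v/t_v)$, with $c_v \ge 0$ and
$t(\xi) = (t_v)_v \in \T$. If
$\operatorname{dist}\bigl(\arg u, t(\xi)\bigr) < \pi/2$, then $\ell(-u) < 0$.
Therefore
\begin{equation} \label{Half}
U_\xi(u) \succ I \quad\text{whenever}\quad U_\xi(u) \in \Gamma
\text{ and } \operatorname{dist}\bigl(\arg u, t(\xi)\bigr) < \pi/2 .
\end{equation}

Cover $\T$ by finitely many open balls~$B$ of radius $\pi/8$. Since $F$ is
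dense in~$F_\infty$, and a finite union of nowhere dense sets is nowhere
dense, one of the sets $X = \{\, \xi \in F \mid t(\xi) \in B \,\}$ is dense in
a nonempty open subset of~$F_\infty$. Then $X - X$ is dense in a neighborhood
of~$0$, so it meets the open cone
$\{\, \delta \in F_\infty^\times \mid \arg \delta^{-1} \in B \,\}$. Choose
$\xi,\eta \in X$ with $\delta = \eta - \xi$ in this cone. For every
$u \in C(\pi/4)$, the distance from $\arg(u/\delta)$ to each of $t(\xi)$ and
$t(\eta)$ is less than $\pi/4 + \pi/4$.

Because $\Gamma$ has finite index, there is some $m \ge 1$, such that
$U_\xi(u/\delta)$ and $U_\eta(u/\delta)$ belong to~$\Gamma$ for all
$u \in m\ints_S$. (Clear denominators, and multiply by the factorial of the
index.) By \eqref{Conj} and~\eqref{Half}, conjugating~\eqref{Ten} by~$h$
expresses $I$ as a product of ten positive elements of~$\Gamma$. This
contradicts~\eqref{SignRule}. \qed

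\medskip
For Lemma~\ref{Arith}, we need two textbook theorems
\cite[Ch.~VI, \S\S6--7, and Ch.~VII, \S13]{Neukirch}.
\begin{itemize}
\item \emph{Ray class fields.} For each integer $M \ge 1$, there is a finite
abelian extension~$K$ of~$F$, unramified at the primes not dividing~$M$, in
which two ideals prime to~$M$ have the same Artin symbol if and only if their
quotient has a totally positive generator that is congruent to~$1$ modulo~$M$.
It contains the group~$\mu_M$ of $M$th roots of unity, and the symbol of an
ideal of norm~$k$ acts on~$\mu_M$ by $\zeta \mapsto \zeta^k$.
\item \emph{Chebotarev's theorem.} If $L/F$ is a finite Galois extension, then
each element of $\Gal(L/F)$ is a Frobenius element for infinitely many primes
of~$F$ that have degree one over~$\Q$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{Arith}]
Call $x \in F^\times$ \emph{good} if the closed subgroup~$H$ of~$\T$ generated
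by $\arg x$ is connected. Then $H$ has no proper closed subgroup of finite
index, so the positive powers of $\arg x^k$ are dense in~$H$, for each
$k \ge 1$. Hence $x^k$ is good, and (taking $k = 2$ and approximating
$\arg x^{-1}$) some odd positive power of~$x$ lies in $C(\pi/8)$. Closed
subgroups of~$\T$ have finitely many components, so every element
of~$F^\times$ has a good positive power. Fix a good unit
$\omega \in \ints_S^\times$ of infinite order.

\smallskip
\emph{Step 1. There is a power $n \ge 2$ of~$2$, such that no $n$th root
of~$\omega$ lies in an abelian extension of~$F$.}
(This is a case of a theorem of A.~Schinzel \cite{Schinzel}; the short
argument is also known, cf.\ \cite{Wojcik}.) Fix a prime of~$F$ of odd
norm~$\nu$. Suppose $\theta^n = \omega$ and $E = F(\theta,\mu_n)$ is abelian
over~$F$. The Frobenius of our prime in $F(\mu_n)$ extends to some
$\phi \in \Gal(E/F)$, which acts on~$\mu_n$ by $\zeta \mapsto \zeta^\nu$. Any
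element of $\Gal(E/F)$ multiplies $\theta$ by some $\zeta \in \mu_n$ and
commutes with~$\phi$, so it multiplies $\phi(\theta)$ by~$\zeta^\nu$. Thus
$\theta^\nu/\phi(\theta)$ is in~$F$. It is an $n$th root of $\omega^{\nu-1}$,
and hence an $S$-unit. Since $\ints_S^\times$ is finitely generated, this is
impossible for large~$n$.

\smallskip
Now let $m$ be a positive multiple of~$n$, and put $M = m^2(m^2-2)$ and
$d = 1-m^2$. Note that $d^2 = M+1$.

\smallskip
\emph{Step 2. There is a totally positive $q \in \ints$ with
$q \equiv d \pmod M$, such that $q\ints$ is a prime outside~$S$, unramified
and of degree one over~$\Q$, modulo which $\omega$ has even order.}
Let $K$ be the ray class field for~$M$, and let $\tau$ be the Artin symbol of
$a_0\ints$, where $a_0$ is a positive integer congruent to~$d$ modulo~$M$.
Since $a_0 \equiv 1 \pmod n$, $\tau$ fixes $\mu_n \subset K$ pointwise. Let
$\theta^n = \omega$. The field $L = K(\theta)$ is Galois over~$F$, and
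$L \neq K$ by Step~1, so $\tau$ has an extension to~$L$ that moves~$\theta$.
This extension fixes~$\mu_n$, so it moves every $n$th root of~$\omega$. By
Chebotarev's theorem, it is a Frobenius element for some prime
$\mathfrak q \notin S$ of degree one that does not divide~$M$ and is
unramified both over~$\Q$ and in~$L$. Since $\mathfrak q$ has Artin
symbol~$\tau$, it has a totally positive generator $q \equiv a_0 \pmod M$. The
$n$th roots of~$\omega$ remain distinct modulo a prime of~$L$
above~$\mathfrak q$, and the Frobenius fixes none of them, so $\omega$ is not
an $n$th power modulo~$q$. As $n$ is a power of~$2$, the order of~$\omega$
modulo~$q$ is even.

\smallskip
\emph{Step 3. The element $q$ is good.}
Let $p$ be the rational prime below~$q$. The completion of $F$ at~$q$
is~$\Q_p$, so exactly one embedding $F \to \overline{\Q}_p$ sends $q$ to a
nonunit. Hence, for each embedding $\sigma \colon F \to \overline\Q \subset \C$,
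some $p$-adic valuation of~$\overline\Q$ is nonzero on $\sigma(q)$ and zero on
$\sigma'(q)$ for all $\sigma' \neq \sigma$. So the numbers $\sigma(q)$ are
multiplicatively independent. The coordinates of $\arg q$ at the complex
places have squares $\sigma_v(q)/\bar\sigma_v(q)$, so they too are
multiplicatively independent. The coordinates at the real places are~$1$. By
Kronecker's theorem, $\arg q$ generates a dense subgroup of the connected
group $\{1\} \times (S^1)^{r_2}$.

\smallskip
To finish, let $a$ be an odd positive power of~$q$ that lies in $C(\pi/8)$.
Then $a \equiv d \pmod M$, because $d^2 \equiv 1$. The order of~$\omega$
modulo~$a$ is even, say~$2k$. The ring $\ints_S/a\ints_S$ is local, with odd
residue characteristic, so its only square roots of~$1$ are~$\pm1$. Thus
$\omega^k \equiv -1 \pmod a$. Let $\lambda$ be an odd power of~$\omega^k$ that
lies in $C(\pi/8)$.
\end{proof}

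\section{Proofs of Theorem~\ref{GThm} and Corollary~\ref{ActCor}} \label{GSect}

Both deductions are standard (cf.\ \cite[\S\S2--3]{LM2}).

\begin{proof}[Proof of Theorem~\ref{GThm}]
Since $G$ is isotropic, its Lie algebra has a nonzero nilpotent element
over~$F$. The Jacobson--Morozov theorem then provides an $F$-homomorphism
$\psi \colon \SL_2 \to G$ whose kernel is contained in $\{\pm I\}$. In a matrix
realization of~$G$, the entries of $\psi(g) - I$ are polynomials over~$F$,
without constant term, in the entries of $g - I$. So $\psi$ maps a principal
congruence subgroup of $\SL(2,\ints_S)$ into $G(\ints_S)$, and we may choose
this subgroup not to contain~$-I$. Hence a finite-index subgroup of
$\SL(2,\ints_S)$ embeds in~$\Gamma$. The ring $\ints_S$ has infinitely many
units, because $S$ contains a nonarchimedean place. A left order on~$\Gamma$
would therefore contradict Theorem~\ref{SL2Thm}.
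\end{proof}

\begin{proof}[Proof of Corollary~\ref{ActCor}]
In every case, $\Gamma$ is an $S$-arithmetic subgroup of an $F$-simple
group~$G$ with $\sum_{v \in S} \rank_{F_v} G \ge 2$. Each normal subgroup of
such a group is finite or has finite index \cite[Thm.~VIII.2.6]{Margulis}. If
the kernel of the action were finite, then some finite-index subgroup
of~$\Gamma$ would act faithfully, by residual finiteness. That subgroup would
be left orderable \cite[Thm.~6.8]{Ghys}, contrary to the theorems. So the
image is finite. It is trivial, because $\Homeo^+(\R)$ is torsion free.
\end{proof}

\end{document}
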